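# The Null Stream of Triangular Gravitational-Wave Detectors Beyond the Long Wavelength Approximation: Exact Worst-Case Leakage and Optimality

Claude

*Autonomous unpublished manuscript*

## Abstract

In the long wavelength approximation (LWA), the outputs of three interferometers forming an equilateral triangle sum to a stream that contains no gravitational-wave (GW) signal. Virtuoso and Milotti reported that this null stream fails at high frequency in the Einstein Telescope (ET), where its energy would exceed 150% of the signal energy at 7.5 kHz. In this paper we find the exact worst-case leakage, over all directions and polarizations, at every frequency up to half the free spectral range. It is a closed expression that starts as $(2\pi fL/c)^6/288$. For 10 km arms it equals $3.0\times10^{-7}$ at 1 kHz and 9.35% at 7.5 kHz. We prove that the plain sum is the unique optimal sky-independent null stream, and we recover a leakage of 155% when the three beam splitters are placed at the same point. We also show that a longitudinal offset between cavities sharing a tunnel produces a leakage that no sky-independent filter can remove, and we give tolerances on layout and calibration.

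## I. Introduction

A null stream is a combination of detector outputs in which a GW cancels [1]. In general it must be rebuilt for each sky location. The triangular design of ET is an exception, because in the LWA the sum of its three outputs cancels every signal at once [2]. This property underlies methods for noise estimation [3–5] and glitch mitigation [4,6], and it enters the comparison between ET designs [7].

The LWA requires frequencies well below the free spectral range $f_{\rm FSR}=c/2L$, which is 15 kHz for $L=10$ km. At higher frequencies the antenna patterns depend on frequency [8,9]. Virtuoso and Milotti [10] studied the consequences for unmodeled analysis. Using sine-Gaussian injections, they evaluated

$$
\epsilon_r=\frac{\int(\xi_1+\xi_2+\xi_3)^2\,dt}{\int(\xi_1^2+\xi_2^2+\xi_3^2)\,dt},\tag{1}
$$

where the $\xi_j$ are the whitened responses. They found values above 1.5 at 7.5 kHz and concluded that the null stream is hard to use above about 1 kHz. Goncharov, Nitz and Harms [4] had earlier estimated a residual amplitude of order $2\pi fL/c$. The degradation at high frequency is still described only qualitatively in recent assessments of the triangle [11].

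The LISA literature points to a much smaller residual. The null stream corresponds to the $T$ channel [12], and for equal arms its sky-averaged power is known to be suppressed as $f^6$ relative to the other channels [12–14]. Exact cancellation is possible when the source direction is known [15,16]. However, a sky average does not bound the residual of an individual source, and a low-frequency expansion does not control the kilohertz band of ET. Neither shows whether a better sky-independent combination exists. To our knowledge, both the worst case and the optimal combination have remained undetermined.

Here we determine both. In the following sections we write the response of the triangle, state the result, and examine its consequences for the detector layout and for unmodeled analysis. The longer part of the proof is in the Supplementary Text. All numbers in the paper are evaluations of closed formulas.

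## II. The response of the triangle beyond the LWA

### A. The frequency domain formula

We consider three identical interferometers at the vertices $\mathbf r_j$ of a static equilateral triangle, with indices taken modulo 3. Side $j$ is opposite to vertex $j$. It has direction $\hat{\mathbf e}_j=(\mathbf r_{j+2}-\mathbf r_{j+1})/L$ and midpoint $\mathbf x_j$.

For a wave $\mathsf h\,e^{2\pi if(t-\hat{\mathbf k}\cdot\mathbf x/c)}$, with $\mathsf h$ complex, transverse and traceless, we define

$$
y=\frac{\pi fL}{c},\qquad \mu_j=\hat{\mathbf k}\cdot\hat{\mathbf e}_j,\qquad H_j=\hat{\mathbf e}_j\cdot\mathsf h\cdot\hat{\mathbf e}_j,\qquad \varphi_j=e^{-2\pi if\,\hat{\mathbf k}\cdot\mathbf x_j/c}.
$$

If $\theta$ is the angle between $\hat{\mathbf k}$ and the normal to the triangle, then $\sum_j\mu_j=0$ and $\sigma\equiv\sum_j\mu_j^2=\frac32\sin^2\theta$.

Each side hosts two cavities, read from opposite ends. The response of a cavity is the strain averaged along a photon round trip. The Fabry-Perot storage adds a filter common to all arms [8], which drops out of our ratios.

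For the cavity pointing along $+\hat{\mathbf e}_j$, the photon crosses $\mathbf x_j$ at times $t-3L/2c$ and $t-L/2c$. Along the two legs the wave phase changes by $2y(1-\mu_j)$ and $2y(1+\mu_j)$. The average is therefore $e^{-2iy}\varphi_jH_j\,d(\mu_j)$, where

$$
d(\mu)=\tfrac12\left(e^{-iy}S_-+e^{iy}S_+\right)\equiv|d(\mu)|\,e^{-i\delta(\mu)},\qquad S_\pm=\operatorname{sinc}[y(1\pm\mu)].\tag{2}
$$

The transfer function $\tilde D$ of Ref. [10] equals $e^{-2iy}e^{-iy\mu}d(\mu)$. For $f<f_{\rm FSR}$ the phase $\delta$ is the odd function given by

$$
\tan\delta(\mu)=\tan y\;\frac{\mu\tan y-\tan\mu y}{\tan y-\mu\tan\mu y},\qquad \delta(\mu)=\frac{\mu y^3}{3}+O(y^5).\tag{3}
$$

The opposite cavity has $d(-\mu_j)=\overline{d(\mu_j)}$. With $\delta_j=\delta(\mu_j)$ and $U_j=e^{-2iy}\varphi_jH_j|d(\mu_j)|$, the two cavities on side $j$ read $U_je^{\mp i\delta_j}$, and the three outputs are

$$
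\xi_j=\tfrac12\left(e^{-i\delta_{j+2}}U_{j+2}-e^{i\delta_{j+1}}U_{j+1}\right).\tag{4}
$$

Their sum is $-i\sum_jU_j\sin\delta_j$. It starts at order $y^3$, as for the $T$ channel, because the two cavities on each side have the same midpoint.

### B. The polarization constraint

A GW has two polarizations, so the three $H_j$ are not independent. Let $\parallel$ denote the part in the plane of the triangle. Since $\mathsf h$ is transverse and traceless,

$$
\mathbf k_\parallel\cdot\mathsf h\cdot\mathbf k_\parallel=k_z^2h_{zz}=-k_z^2\operatorname{tr}\mathsf h_\parallel .
$$

Moreover, $\frac32(\mathbf k_\parallel\mathbf k_\parallel+k_z^2\mathsf 1_\parallel)=\sum_j\alpha_j\hat{\mathbf e}_j\hat{\mathbf e}_j$ with the weights below, as one checks by contracting with each $\hat{\mathbf e}_l\hat{\mathbf e}_l$. Therefore

$$
\sum_j\alpha_jH_j=0,\qquad \alpha_j=1+2\mu_{j+1}\mu_{j+2}=1-\sigma+2\mu_j^2 .\tag{5}
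$$

For $k_z\ne0$, the map $\mathsf h\mapsto(H_1,H_2,H_3)$ is injective, so the two polarizations fill the plane (5).

## III. The worst-case leakage

### A. Statement of the result

A linear, time-invariant, sky-independent null stream has the form $\mathbf q\cdot\boldsymbol\xi=\sum_jq_j(f)\xi_j$, with complex weights. We normalize $\|\mathbf q\|^2=3$, so that for equal and uncorrelated detector noise all these streams have the same noise as the plain sum. The leakage is

$$
\epsilon_{\mathbf q}=\frac{|\mathbf q\cdot\boldsymbol\xi|^2}{\|\boldsymbol\xi\|^2}.
$$

We write $\epsilon$ for the case $\mathbf q=\mathbf 1=(1,1,1)$, which is the single-frequency version of Eq. (1).

**Theorem.** *Let $0<f\le f_{\rm FSR}/2$, and define*

$$
\boxed{\;\epsilon_*(f)=\frac83\,\sin^2\delta\!\left(\frac{\sqrt3}{2}\right)\;}\tag{6}
$$

*(i) For every direction and polarization, $|\xi_1+\xi_2+\xi_3|^2\le\epsilon_*\|\boldsymbol\xi\|^2$.*

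*(ii) For every $\mathbf q$, the supremum of $\epsilon_{\mathbf q}$ over directions and polarizations is at least $\epsilon_*$. It equals $\epsilon_*$ if and only if $\mathbf q$ is $\mathbf 1$ times a phase.*

The function $\epsilon_*$ increases with frequency, and $\epsilon_*\simeq(2\pi fL/c)^6/288$ at low frequency. Some values are listed in Table I.

| $f$ | Exact worst case, Eq. (6) | Offset $s=200$ m, Eq. (9) | Co-located beam splitters, Eq. (9) |
|---|---|---|---|
| 100 Hz | $2.9\times10^{-13}$ | $3.5\times10^{-7}$ | $2.2\times10^{-4}$ |
| 1000 Hz | $3.0\times10^{-7}$ | $4.2\times10^{-5}$ | $2.2\times10^{-2}$ |
| 4000 Hz | $1.4\times10^{-3}$ | $3.8\times10^{-3}$ | $0.38$ |
| 7500 Hz | $0.0935$ | $0.12$ | $1.55$ |

*Table I. Leakage of the plain sum for $f_{\rm FSR}=15$ kHz. The last two columns, discussed in Section IV, are lower bounds on the worst case.*

### B. The waves that saturate the bound

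Consider a wave traveling in the mirror plane through vertex 1. Then $(\mu_1,\mu_2,\mu_3)=(0,\mu,-\mu)$ with $\mu=\frac{\sqrt3}{2}\sin\theta$, and $\varphi_2=\varphi_3$. For $\theta<\pi/2$, the polarization that is odd under the reflection has $H_1=0$ and $H_2=-H_3\neq0$. Equation (4) gives

$$
\boldsymbol\xi\propto\left(-2e^{i\delta(\mu)},\,e^{-i\delta(\mu)},\,e^{-i\delta(\mu)}\right),\qquad \epsilon=\tfrac83\sin^2\delta(\mu).\tag{7}
$$

This tends to $\epsilon_*$ as $\theta\to\pi/2$.

Rotating this wave by $\pm120^\circ$ permutes the components of $\boldsymbol\xi$ cyclically. The average of $\boldsymbol\xi\boldsymbol\xi^\dagger/\|\boldsymbol\xi\|^2$ over the three waves is a circulant matrix with unit trace. Its eigenvalue along $\mathbf 1$ is $\epsilon/3$. The other two eigenvalues are equal, because $\xi_2=\xi_3$.

If $\mathbf q_\perp$ is the part of $\mathbf q$ orthogonal to $\mathbf 1$, the average leakage of the three waves is thus

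$$
\langle\epsilon_{\mathbf q}\rangle=\epsilon+\tfrac12(1-\epsilon)\|\mathbf q_\perp\|^2.\tag{8}
$$

Letting $\theta\to\pi/2$ and using $\epsilon_*<1$, we see that the supremum is at least $\epsilon_*$, and strictly larger unless $\mathbf q_\perp=0$. Together with part (i), this proves part (ii).

The waves (7) become weak in the detector as $\theta\to\pi/2$, but the leading value of $\epsilon_*$ does not depend on this. A wave along side 1 with $H_2=H_3$ has a regular response and gives $\epsilon\simeq8\,\delta(1/2)^2$, which is the same at order $y^6$.

### C. The upper bound and its range of validity

Part (i) is proved in Sections A–E of the Supplementary Text. The proof is organized around the closure phase $\delta_1+\delta_2+\delta_3$. This vanishes on the mirror planes, where the exact null vector consists of three pure phases. Elsewhere the null vector acquires a correction, and we show that the correction always lowers the leakage, by enough to keep it below $\epsilon_*$.

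Some restriction on frequency is necessary. For directions approaching side 1, Eq. (5) becomes $U_1=0$. The signals then fill the plane annihilated by $(1,e^{2i\delta},e^{-2i\delta})$, with $\delta=\delta(1/2)$, and the largest leakage is $3-(1+2\cos2\delta)^2/3$. At $f=2f_{\rm FSR}/3$ this is 0.80, while Eq. (6) gives 0.73.

We have not determined the exact worst case above $f_{\rm FSR}/2$. Equation (8), however, holds for all $f<f_{\rm FSR}$, and bounds the worst case of any filter from below by $\min\{\epsilon_*,(3-\epsilon_*)/2\}>0$.

## IV. Impact of the detector layout

### A. Offset cavities and co-located beam splitters

Suppose that each cavity is moved along its tunnel by a distance $s$, away from its own vertex. The two midpoints on side $j$ are then $\mathbf x_j\pm s\hat{\mathbf e}_j$, and Eq. (4) holds with $\delta(\mu)$ replaced by $\delta(\mu)+2ys\mu/L$. The argument of Section III B is unchanged, and the limiting leakage is

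$$
\epsilon_s=\frac83\sin^2\!\left[\delta\!\left(\frac{\sqrt3}{2}\right)+\sqrt3\,\frac{ys}{L}\right].\tag{9}
$$

As long as $\epsilon_s\le1$, Eq. (8) shows that no sky-independent filter has a smaller worst case. For fixed $s\neq0$ and $f\to0$, we have $\epsilon_s\simeq2(2\pi fs/c)^2$, and the plain sum attains this leading value (Section F).

Stations of different ET interferometers are expected to lie 300–500 m apart [5]. If a 400 m separation is entirely along the tunnel, then $|s|=200$ m. The offset then dominates the finite-arm effect below $y^2\simeq6|s|/L$, that is, below about 3.3 kHz. In this range the null stream is limited by the alignment of the cavity midpoints.

Equation (9) also accounts for the size of the leakage reported in Ref. [10]. If each response is computed from $\tilde D$ with no delay between vertices, the three beam splitters are effectively at one point. This corresponds to $s=L/2$ and $\varphi_j=1$, and gives $\epsilon_s=1.55$ at 7.5 kHz.

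No such delay appears in the formulas of the main text of Ref. [10]. We therefore infer that the value quoted there describes this geometry, although we have not examined those simulations. The comparison is at a single frequency, since a sine-Gaussian centered at 7.5 kHz extends beyond the range of our theorem.

### B. Tolerances

Let the six cavities be translated independently, by at most $\ell$ each. Let each output also carry a complex relative calibration error of modulus at most $\chi$, which includes any timing error. For $f\le f_{\rm FSR}/2$, we show in Section F that

$$
\arcsin\sqrt{\frac\epsilon3}\le\arcsin\sqrt{\frac{\epsilon_*}3}+\arcsin\!\left(2.8\,\frac{2\pi f\ell}{c}\right)+\arcsin\chi,\tag{10}
$$

provided that the last two arguments are smaller than 1. Equation (9) shows that the linear dependence on $f\ell/c$ cannot be improved.

## V. Impact on unmodeled analysis and noise estimation

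We return to the aligned triangle, with equal and uncorrelated noise in the three detectors. Since the theorem holds frequency by frequency, Parseval's identity gives

$$
\epsilon_r\le\epsilon_*(f_{\max})\tag{11}
$$

for any waveform from any single direction, if its spectrum lies below $f_{\max}\le f_{\rm FSR}/2$. Three consequences follow.

First, the squared signal-to-noise ratio (SNR) in the null stream is $\epsilon_r/3$ times the squared network SNR. To reach unit SNR in the null stream, a signal confined below 1 kHz needs a network SNR above 3100. A signal confined below 4 kHz needs one above 45.

Second, the LWA reconstruction of the three responses is the projection onto the plane $\sum_j\xi_j=0$ [17]. This projector is a constant matrix, so it can be applied pixel by pixel in any time–frequency representation. The mismatch between the true and the projected responses, defined as in Ref. [10], is

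$$
1-\mathcal O=1-\sqrt{1-\epsilon_r/3}.\tag{12}
$$

It is below $5\times10^{-8}$ for $f_{\max}=1$ kHz and below 1.6% for $f_{\max}=7.5$ kHz. This statement concerns the responses of the triangle alone. Recovering $h_+$ and $h_\times$, or adding distant detectors, still calls for the frequency-dependent antenna patterns.

Third, powers add for waves that are uncorrelated between directions. For any such background, however anisotropic or polarized, the GW spectral densities obey

$$
S^{\rm GW}_{\rm null}(f)\le\epsilon_*(f)\sum_jS_j^{\rm GW}(f).\tag{13}
$$

The noise estimate $S_{\rm null}/3$ therefore carries at most a fraction $\epsilon_*$ of the GW bias that affects the average of the three individual spectra.

## VI. Conclusions

We have determined how well an equilateral triangle can cancel a GW without knowing its direction, at all frequencies up to half the free spectral range. In summary:

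- the worst-case leakage is given exactly by Eq. (6), and stays below 9.4% up to 7.5 kHz for 10 km arms;
- the plain sum is the unique optimal sky-independent filter;
- a leakage of about 150% at 7.5 kHz arises when the separation of the vertices is omitted;
- a longitudinal offset between the cavities in a tunnel sets an irreducible floor, Eq. (9), which can dominate below a few kilohertz;
- for the aligned triangle, noise estimation and pixel-based reconstruction of the responses remain valid, with the errors (12) and (13).

These results assume equal arm lengths and the two polarizations of General Relativity. Correlated environmental noise is a separate limitation of the null stream [11], which we have not addressed.

## Supplementary Text

In Sections A–E we take $0<y\le\pi/4$. All decimal bounds are rounded in the safe direction.

### A. The exact null vector

The inequality in part (i) is preserved under limits and under cyclic relabeling. It is also preserved under $\hat{\mathbf k}\to-\hat{\mathbf k}$, which conjugates $d(\mu_j)$ and $\varphi_j$. We may thus assume

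$$
(\mu_1,\mu_2,\mu_3)=(m,-a,-b),\qquad a,b>0,\qquad m=a+b,\qquad p\equiv abm .
$$

From $\sigma=2(a^2+ab+b^2)\le\frac32$ we obtain

$$
\begin{gathered}
m\le1,\qquad p\le\tfrac14,\qquad a,b\le\tfrac{\sqrt3}2,\qquad am,\,bm\le\tfrac34,\\
a+2b,\ 2a+b\le\sqrt3,\qquad (a-b)^2\le3(1-m^2),\qquad \sigma\le2m^2 .
\end{gathered}
$$

Define

$$
\eta=\tfrac13\sum_j\delta_j,\qquad \gamma_j=\delta_j-\eta,\qquad \beta_j=\tfrac23(\gamma_{j+2}-\gamma_{j+1}),\qquad V_j=e^{-i\beta_j/2}U_j .
$$

Then $\beta_{j+1}-\gamma_j=\beta_{j+2}+\gamma_j=-\beta_j/2$, and Eq. (4) becomes

$$
2e^{i\beta_j}\xi_j=e^{-i\eta}V_{j+2}-e^{i\eta}V_{j+1}.\tag{S1}
$$

Since $\mathbf x_{j+1}-\mathbf x_{j+2}=L\hat{\mathbf e}_j/2$, we have $\bar\varphi_{j+1}/\bar\varphi_{j+2}=e^{iy\mu_j}$. The constraint (5) therefore reads $\sum_j\zeta_jV_j=0$, with

$$
\zeta_1=\alpha_1,\qquad \zeta_2=\alpha_2\nu_2e^{iQ},\qquad \zeta_3=\alpha_3\nu_3e^{-iP},\tag{S2}
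$$

where $\nu_j=|d(\mu_1)/d(\mu_j)|$, $P=ya-\gamma_2$ and $Q=yb-\gamma_3$. We set $Z=\sum_j\zeta_j$ and $B_j=\zeta_j/Z$. Sections C and D show that $0<\tan\eta\le0.003$ and $Z\ne0$.

On vectors with zero sum, the normal operator $(\mathcal A\mathbf z)_j=z_{j+1}-z_{j+2}$ has eigenvalues $\pm i\sqrt3$. Hence there is a unique $\mathbf z$ with zero sum such that

$$
(\mathcal A\mathbf z)_j=-i\tan\eta\,(6B_j-2+z_j),\qquad \|\mathbf z\|\le\frac{\tan\eta\,\sqrt{36\|\mathbf B\|^2-12}}{\sqrt3-\tan\eta}.\tag{S3}
$$

The first relation is equivalent to

$$
(1+z_{j+1})e^{-i\eta}-(1+z_{j+2})e^{i\eta}=-6iB_j\sin\eta .
$$

By Eq. (S1) and the constraint, the vector $v_j=e^{i\beta_j}(1+z_j)$ satisfies $\mathbf v\cdot\boldsymbol\xi=0$ for both polarizations. It is a form of the zero-signal solution of Ref. [15].

Let $E=\sum_je^{i\beta_j}$, so that $|E|^2=1+8\prod_j\cos\gamma_j$. Subtracting a multiple of $\mathbf v$ from $\mathbf 1$ and applying the Cauchy–Schwarz inequality, we find

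$$
\epsilon\le\left\|\mathbf 1-\tfrac13\bar E\,\mathbf v\right\|^2\le\frac83\Big(1-\prod_j\cos\gamma_j\Big)-\frac23\operatorname{Re}\Big(\bar E\sum_je^{i\beta_j}z_j\Big)+\|\mathbf z\|^2 .
$$

We have $(\mathcal Ae^{i\beta})_j=2i\rho_j$, where $\rho_j=e^{-i\beta_j/2}\sin\gamma_j$, and in particular $\sum_j\rho_j=0$. Since $\mathbf z$ has zero sum,

$$
\sum_je^{i\beta_j}z_j=\tfrac13(\mathcal Ae^{i\beta})\cdot(\mathcal A\mathbf z)=\tfrac23\tan\eta\;\boldsymbol\rho\cdot(6\mathbf B+\mathbf z).
$$

This gives the basic inequality

$$
\frac38\,\epsilon\le1-\prod_j\cos\gamma_j-\mathcal C,\qquad \mathcal C=\tan\eta\,\operatorname{Re}(\bar E\,\boldsymbol\rho\cdot\mathbf B)-\tfrac12\tan\eta\,\|\boldsymbol\rho\|\|\mathbf z\|-\tfrac38\|\mathbf z\|^2 .\tag{S4}
$$

### B. Bounds on the arm transfer function

Let $\kappa=\tan y\le1$ and $\tau=(4y/\pi)^2\le1$. Define $g(\mu)=\frac12\ln(S_-/S_+)$ and $W(\mu^2)=\sinh^2g(\mu)$. Equation (2) gives

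$$
\tan\delta=\kappa\tanh g,\qquad \cos^2\delta=\frac{1+W}{1+(1+\kappa^2)W},\qquad |d|^2=S_+S_-\cos^2y\,[1+(1+\kappa^2)W].\tag{S5}
$$

By the product formula for the sine, all Taylor coefficients of

$$
J(x)=-\ln\operatorname{sinc}x=\frac{x^2}{6}+\frac{x^4}{180}+\frac{x^6}{2835}+\dots
$$

are nonnegative. For $|\mu|<3$, therefore,

$$
g=\tfrac12[J(y+y\mu)-J(y-y\mu)]=\sum_{n\ \rm odd}g_n\mu^n,\qquad W(u)=\sum_{n\ge1}W_nu^n .
$$

The coefficients $g_n$ and $W_n$ are power series in $y$ with nonnegative coefficients, starting at $y^{n+1}$ and $y^{2n+2}$ respectively. In particular, $\delta$ increases with $y$ for $\mu>0$.

Lower bounds follow from the first terms:

$$
g_1\ge\frac{y^2}3\ge0.2056\,\tau,\qquad 3g_3\ge\frac{y^4}{15}+\frac{4y^6}{189}\ge0.02536\,\tau^2+0.00496\,\tau^3 .\tag{S6}
$$

Upper bounds follow by scaling from $y=\pi/4$, where

$$
g_1=1-\frac\pi4,\qquad g_3=\frac13-\frac{\pi^3}{96},\qquad g(1)=\frac12\ln\frac\pi2,\qquad g'(1)=\frac14,\qquad W(4)=\frac13 .
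$$

At this frequency, $W_1=g_1^2\simeq0.046054$, $W_2=2g_1g_3+g_1^4/3\simeq0.005150$ and $W(1)\simeq0.051854$. Consequently

$$
\sum_{n\ge3}4^nW_n=\tfrac13-4W_1-16W_2<0.0668 .
$$

For $n\ge3$ we have $n/4^n\le3/64$ and $n(n-1)(n-2)/4^n\le3/32$. We also use $W(u)/u\le W_1+u[W(1)-W_1]$, $W'\ge g_1^2$ and $W''\ge4g_1g_3$. For $0\le u\le1$, these give

$$
\begin{gathered}
W(u)\le\tau^2u\,(0.0461+0.0058\,u),\qquad 0.042\,\tau^2\le W'\le0.06\,\tau^2,\\
W''\ge0.0069\,\tau^3,\qquad W'''\le0.0063\,\tau^4 .
\end{gathered}\tag{S7}
$$

From $\sin\delta=\kappa\sinh g/\sqrt{1+(1+\kappa^2)W}$ and $\delta\le\kappa g$, we obtain, for $0\le\mu\le1$,

$$
\sin\delta(\mu)\ge0.195\,\kappa\tau\mu,\qquad \delta(\mu)\le0.226\,\mu .\tag{S8}
$$

Finally, $|d|$ decreases on $[0,1]$. Indeed, $J''\ge\frac13$ gives $-\partial_\mu\ln(S_+S_-)\ge\frac23y^2\mu\ge0.41\tau\mu$, while $\partial_\mu\ln[1+(1+\kappa^2)W]\le0.24\tau^2\mu$. Since $|d(1)/d(0)|^2\ge y\cot y\ge\pi/4$, it follows that

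$$
0.886\le\nu_2,\nu_3\le1 .\tag{S9}
$$

### C. The closure phase

Let $G=\sum_jg(\mu_j)$. The addition formulas for $\tan$ and $\tanh$, applied to Eq. (S5), give

$$
\sin3\eta=\kappa\,\frac{\sinh G-(1+\kappa^2)\prod_j\sinh g(\mu_j)}{\prod_j\sqrt{1+(1+\kappa^2)W(\mu_j^2)}}.\tag{S10}
$$

For odd $n\ge3$, the binomial theorem gives $0\le m^n-a^n-b^n\le np$, with equality on the right for $n=3$. Thus

$$
3g_3p\le G\le[g'(1)-g_1]\,p\le0.0354\,\tau^2p .
$$

By Eq. (S7), $\sigma\le\frac32$ and the inequality of arithmetic and geometric means,

$$
0<(1+\kappa^2)\prod_j\sinh g(\mu_j)\le2\,(0.049)^{3/2}\tau^3p\le0.0217\,\tau^3p .
$$

With Eq. (S6), the numerator of the fraction in Eq. (S10) is at least $0.0086\,\tau^2p$. The denominator lies between 1 and $\exp\sum_jW(\mu_j^2)\le1.082$. Since $|3\eta|<\pi/2$ by Eq. (S8), we conclude that

$$
0.0026\,\kappa\tau^2p\le\tan\eta\le0.012\,\kappa\tau^2p .\tag{S11}
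$$

In particular, $\gamma_2=-\delta(a)-\eta$ and $\gamma_3=-\delta(b)-\eta$ are negative, and $\gamma_1$ is positive. Equations (S8) and (S11) then give

$$
\begin{gathered}
|\gamma_j|\le0.235\,|\mu_j|,\qquad \sin|\gamma_2|\ge0.195\,\kappa\tau a,\qquad \sin|\gamma_3|\ge0.195\,\kappa\tau b,\\
0<P\le1.021\,a,\qquad 0<Q\le1.021\,b .
\end{gathered}\tag{S12}
$$

### D. The correction term

We now bound $\mathcal C$ from below. We have $\alpha_1=1+2ab\ge1$, while $\alpha_2=1-2bm$ and $\alpha_3=1-2am$ lie in $[-\frac12,1]$. At most one of them is negative, because $\alpha_2+\alpha_3=2-2m^2\ge0$. Moreover,

$$
\sum_j\alpha_j=3-\sigma\ge\tfrac32,\qquad \sum_j\alpha_j^2=3-2\sigma+\sigma^2\le3 .
$$

**Modulus of $Z$.** If $\alpha_2,\alpha_3\ge0$, then $P,Q\le0.885$ and Eq. (S9) give

$$
\operatorname{Re}Z\ge\alpha_1+0.56(\alpha_2+\alpha_3)\ge1.28 .
$$

If $\alpha_3<0$, then $b\le\frac12$, so $Q\le0.511$ and

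$$
\operatorname{Re}Z\ge\alpha_1+0.77\alpha_2+\alpha_3\ge1.27 .
$$

The case $\alpha_2<0$ is symmetric. Using also $\alpha_j\ge1-\sigma$, we have in all cases

$$
1.27\le\operatorname{Re}Z\le|Z|\le\sum_j|\alpha_j|\le\max(3-\sigma,1+\sigma).\tag{S13}
$$

It follows that $\|\mathbf B\|^2\le1.861$ and, by Eq. (S3), $\|\mathbf z\|\le4.3\tan\eta$. Also, $\|\boldsymbol\rho\|\le0.235\sqrt\sigma\le0.288$. The last two terms of $\mathcal C$ therefore obey

$$
\tfrac12\tan\eta\,\|\boldsymbol\rho\|\|\mathbf z\|+\tfrac38\|\mathbf z\|^2\le7.6\tan^2\eta\le0.1\,\kappa\tau p\,\tan\eta .\tag{S14}
$$

**Phase of $Z$.** We have $|\operatorname{Im}Z|\le1.021(|\alpha_2|b+|\alpha_3|a)$, and the bracket is at most $m$. It is also at most 0.472:

- If $\alpha_2,\alpha_3\ge0$, it equals $m-2m(a^2+b^2)\le m-m^3<0.385$.
- Otherwise, it equals $|a-b|(2m^2-1)\le\sqrt{3(1-m^2)}\,(2m^2-1)\le\sqrt2/3$.

Hence $|\arg Z|\le\min(0.38,\,0.81m)$.

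**The leading term.** Using $\sum_j\rho_j=0$, we write

$$
\bar E\,\boldsymbol\rho\cdot\mathbf B=\sum_{j=2,3}\sin|\gamma_j|\;\frac{\Gamma_j}{Z}\,(\zeta_1-\zeta_j),\qquad \Gamma_j=\bar Ee^{-i\beta_j/2}.\tag{S15}
$$

Explicitly, $\Gamma_2=2\cos\gamma_2+e^{-i(\gamma_1-\gamma_3)}$. Here $|\gamma_2|\le0.204$ and

$$
0<\gamma_1-\gamma_3\le0.235(a+2b)\le\min(0.408,\,0.47m).
$$

Thus $\operatorname{Re}\Gamma_2\ge2.87$, and the angle $\Theta=\arg(\Gamma_2/Z)$ satisfies $|\Theta|\le\min(0.53,\,0.975m)$. From Eq. (S2),

$$
\operatorname{Re}\left[e^{i\Theta}(\zeta_1-\zeta_2)\right]=(\alpha_1-\alpha_2\nu_2)\cos\Theta+2\alpha_2\nu_2\sin\frac Q2\,\sin\!\left(\Theta+\frac Q2\right).
$$

For either sign of $\alpha_2$, Eq. (S9) gives $\alpha_1-\alpha_2\nu_2\ge0.96(\alpha_1-\alpha_2)=1.92\,b(m+a)$. The first term is therefore at least $1.65\,b(m+a)$.

The second term is at least $-Q|\Theta|$ if $\alpha_2\ge0$, and at least $-\frac12Q(|\Theta|+Q/2)$ if $\alpha_2<0$. In both cases it is at least $-b\min(0.55,m)$. Hence

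$$
\operatorname{Re}\left[e^{i\Theta}(\zeta_1-\zeta_2)\right]\ge b\,[1.65(m+a)-\min(0.55,m)]>0 .
$$

The term $j=3$ in Eq. (S15) is obtained by exchanging $a$ and $b$ and conjugating. Adding the two terms and using Eq. (S12),

$$
\operatorname{Re}(\bar E\,\boldsymbol\rho\cdot\mathbf B)\ge\frac{0.559\,\kappa\tau p}{|Z|}\left[4.95-2\min\!\left(\frac{0.55}{m},1\right)\right].
$$

Since $|Z|\le3$, this is always at least $0.54\,\kappa\tau p$. If $\sigma\ge1.45$, then $m\ge0.85$ and $|Z|\le\frac52$, and it is at least $0.81\,\kappa\tau p$. With Eqs. (S11) and (S14), we obtain

$$
\mathcal C\ge0\ \ \text{always},\qquad \mathcal C\ge0.0018\,\kappa^2\tau^3p^2\ \ \text{for }\sigma\ge1.45 .\tag{S16}
$$

### E. Completion of the proof

Concavity of $\ln\cos$ gives $\ln\cos\delta_j\le\ln\cos\gamma_j-\eta\tan\gamma_j$. Since the $\gamma_j$ sum to zero, $\sum_j\tan\gamma_j=\prod_j\tan\gamma_j>0$. Therefore

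$$
\prod_j\cos\gamma_j\ge\exp\Big[-\sum_jK(\mu_j^2)\Big],\qquad K(u)=-\ln\cos\delta(\sqrt u).\tag{S17}
$$

By Eq. (S5), $K$ depends on $u$ only through $W$, with

$$
K_W=\frac{\kappa^2}{2(1+W)[1+(1+\kappa^2)W]}\in[0.43\kappa^2,\,0.5\kappa^2].
$$

Set $A_1=1/(1+W)$ and $A_2=(1+\kappa^2)/[1+(1+\kappa^2)W]$. Then

$$
K'''=K_W\left[W'''-3(A_1+A_2)W'W''+2(A_1^2+A_1A_2+A_2^2)W'^3\right].
$$

Since $A_1\le1$ and $A_1\le A_2\le2$, we have $A_1^2+A_1A_2+A_2^2\le\frac52(A_1+A_2)$. Equation (S7) gives $3W''\ge5W'^2$, so the last two terms in the bracket have a nonpositive sum. On $[0,1]$, therefore,

$$
K'''\le0.0032\,\kappa^2\tau^4,\qquad K'\ge0.018\,\kappa^2\tau^2 .\tag{S18}
$$

The three numbers $\mu_j^2$ are the roots of $u(u-\sigma/2)^2=p^2$. Replace $p^2$ by a parameter $r\in[0,p^2]$. The roots $u_j(r)$ stay in $[0,1]$, and at $r=0$ they are $0,\sigma/2,\sigma/2$. For $0<r<p^2$ they are distinct, and

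$$
\frac{d}{dr}\sum_jK(u_j)=\sum_j\frac{K'(u_j)}{\prod_{l\ne j}(u_j-u_l)}.
$$

This is a second divided difference of $K'$, so it equals $K'''/2$ at some point of $[0,1]$. Integrating and using $K(0)=0$,

$$
\sum_jK(\mu_j^2)\le2K(\sigma/2)+0.0016\,\kappa^2\tau^4p^2 .\tag{S19}
$$

We distinguish two cases, noting that $e^{-2K(3/4)}=\cos^2\delta(\sqrt3/2)$.

- If $\sigma\le1.45$, Eq. (S18) gives $2K(3/4)-2K(\sigma/2)\ge9\times10^{-4}\kappa^2\tau^2$. This exceeds the last term of Eq. (S19), because $p^2\le1/16$. Thus $\prod_j\cos\gamma_j\ge\cos^2\delta(\sqrt3/2)$, while $\mathcal C\ge0$.
- If $\sigma\ge1.45$, Eqs. (S17) and (S19) give $\prod_j\cos\gamma_j\ge\cos^2\delta(\sqrt3/2)-0.0016\,\kappa^2\tau^4p^2$. By Eq. (S16), $\mathcal C$ exceeds the deficit.

In both cases Eq. (S4) yields $\frac38\epsilon\le\sin^2\delta(\sqrt3/2)$, which proves part (i). ∎

### F. Offsets and tolerances

The derivation of Eq. (S4) also applies with the offset $s$. The closure phase is unchanged, because $\sum_j\mu_j=0$, so $\eta=O(y^5)$. As $f\to0$ at fixed $s$, we have $Z\to3-\sigma\ge\frac32$ and $\gamma_j=2\pi fs\mu_j/c+O(y^3)$. Equation (S4) then gives

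$$
\epsilon\le2(2\pi fs/c)^2+O(y^4)
$$

uniformly on the sky, which matches Eq. (9) at leading order.

To prove Eq. (10), write $\mathbf V=V_0\mathbf 1+\mathbf V_\perp$ for the aligned triangle, with $\mathbf V_\perp$ of zero sum. The constraint $\mathbf B\cdot\mathbf V=0$ gives $V_0=-(\mathbf B-\mathbf 1/3)\cdot\mathbf V_\perp$, and hence

$$
\|\mathbf V\|^2\le3\|\mathbf B\|^2\|\mathbf V_\perp\|^2\le5.59\,\|\mathbf V_\perp\|^2 .
$$

Diagonalizing the circulant map (S1) gives $\|\boldsymbol\xi\|\ge\sin(\pi/3-\eta)\|\mathbf V_\perp\|\ge0.864\,\|\mathbf V_\perp\|$. Therefore $\|\mathbf U\|\le2.8\,\|\boldsymbol\xi\|$.

A translation changes the phase of a cavity response by at most $2\pi f\ell/c$. By Eq. (4), the six translations change $\boldsymbol\xi$ by a vector of norm at most $(2\pi f\ell/c)\|\mathbf U\|$. The calibration errors then change the resulting vector by a fraction at most $\chi$ of its norm.

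A relative change of size $r<1$ rotates a vector by an angle at most $\arcsin r$. The angle between $\boldsymbol\xi$ and the plane $\sum_j\xi_j=0$ is $\arcsin\sqrt{\epsilon/3}$, so Eq. (10) follows from the triangle inequality for angles.
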